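\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Scalar comparison, initial trace and removable singularities for a parabolic system with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of the competitive system
\[
u_t-\Delta u+v^p=0,\qquad v_t-\Delta v+u^q=0 .
\]
For $pq>1$ we prove a comparison principle: up to an exponentially small term, $u$ lies below a solution of $U_t-\Delta U+ct^pU^{pq}=0$ with the same initial trace. We deduce that, for $p>q$, a closed set is removable at time $0$ if and only if its Bessel capacity $C_{2(p+1)/pq,(pq)'}$ vanishes, and we determine which sets the initial trace can charge. We also prove that each component has an initial trace for all $p,q>0$, and that the existence of fundamental solutions depends on a new critical exponent, which is not given by scaling. Three questions of Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur are answered along the way.

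\medskip
\noindent\textbf{A.M.S. Classification:} 35K57, 35K58, 35B51, 31C15.
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^N$ is a domain, $N\ge1$, and $0<T<\infty$. Our subject is the behaviour as $t\to0$ of the positive classical solutions of
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t-\Delta u+v^p=0,\\
v_t-\Delta v+u^q=0
\end{array}\right.
\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $p,q>0$. No boundary or growth condition is imposed.

The model is the equation $U_t-\Delta U+U^m=0$ with $m>1$. Brezis and Friedman \cite{BF} showed that an isolated initial singularity is removable exactly when $m\ge1+2/N$. Baras and Pierre \cite{BP} identified the Bessel capacity $C_{2/m,m'}$ as the one governing removable sets and initial measures. Marcus and V\'eron introduced the initial trace \cite{MV1} and proved capacitary estimates \cite{MV3}; see also \cite{GV}. This theory rests on the comparison principle.

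System (\ref{sys}) preserves neither the usual order nor positivity, and much less is known about it. We refer to \cite{BGY1} for the Cauchy problem and to \cite{BG} for the stationary system. For $Q:=pq>1$ put
\[
a=\frac{p+1}{Q-1},\qquad b=\frac{q+1}{Q-1},\qquad\text{so that}\quad pb=a+1,\quad qa=b+1 .
\]
Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur \cite[Theorem 1.1]{BGY} proved that, for $\omega\Subset\Omega$ and $t_0<T$,
\begin{equation}\label{KO}
u\le Ct^{-a},\qquad v\le Ct^{-b}\qquad\text{in }\omega\times(0,t_0].
\end{equation}
They also obtained an initial trace for $p,q>1$, a trace made of Radon measures for $p,q\le1$, and the removability of a point for $p,q\ge1+2/N$. They asked whether the trace exists whenever $pq>1$, whether it is Radon whenever $pq<1$, and whether a point is removable whenever $\max(a,b)\le N/2$. To our knowledge these questions have remained open, and no capacity criterion is known for (\ref{sys}) when $p\ne q$.

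We start with the trace. It exists for all exponents, and for each component separately.

\begin{theorem}\label{trace}
Let $p,q>0$ and let $(u,v)$ be a positive solution of (\ref{sys}).

(i) There are a relatively closed set $\mathcal S_1\subset\Omega$ and a Radon measure $\mu_1$ on $\mathcal R_1=\Omega\setminus\mathcal S_1$ such that
\[
\lim_{t\to0}\int u(\cdot,t)\varphi=\int\varphi\,d\mu_1,\qquad \lim_{t\to0}\int_Ou(\cdot,t)=\infty
\]
for all $\varphi\in C_c(\mathcal R_1)$ and all open sets $O\subset\Omega$ meeting $\mathcal S_1$. The same holds for $v$, with $\mathcal S_2,\mathcal R_2,\mu_2$.

(ii) Assume $pq\le1$. If $\max(p,q)<1+2/N$, then $\mathcal S_1=\mathcal S_2=\emptyset$. If $\max(p,q)\ge1+2/N$, this fails for some positive solution in some cylinder.
\end{theorem}

As in \cite{MV1,BGY}, the \emph{initial trace} of $u$ is the Borel measure $\B_1$ equal to $\mu_1$ on subsets of $\mathcal R_1$ and to $\infty$ on sets meeting $\mathcal S_1$. That of $v$ is $\B_2$. Our main tool is the following comparison principle.

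\begin{theorem}\label{comp}
Assume $Q>1$. There is $c_0=c_0(N,p,q)>0$ with the following property. For any positive solution of (\ref{sys}) and any open sets $\omega\Subset\omega'\Subset\Omega$, there exists a nonnegative solution of
\begin{equation}\label{sca}
U_t-\Delta U+c_0t^pU^{Q}=0,\qquad c_0t^{p+1}U^{Q-1}\le a\qquad\text{in }\R^N\times(0,\infty)
\end{equation}
such that, for some $C,c>0$ and all small $t$,
\[
u\le U+Ce^{-c/t}\qquad\text{in }\omega .
\]
The initial trace of $U$ has compact support in $\omega'$, is at most $\B_1$, and equals $\B_1$ in $\omega$. The same holds for $v$, with $(q,b,\B_2)$ in place of $(p,a,\B_1)$.
\end{theorem}

Consider the Bessel capacities
\[
\capa_a=C_{2(p+1)/Q,\,Q'},\qquad \capa_b=C_{2(q+1)/Q,\,Q'},\qquad Q'=Q/(Q-1).
\]
A point is null for $\capa_a$ if and only if $a\le N/2$, and likewise for $\capa_b$.

\begin{definition}
A relatively closed set $K\subset\Omega$ is removable if every positive solution such that $(\B_1+\B_2)(\omega\setminus K)<\infty$ for all $\omega\Subset\Omega$ satisfies $(\B_1+\B_2)(K)=0$.
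\end{definition}

Our main result characterizes these sets.

\begin{theorem}\label{rem}
Assume $Q>1$.

(i) For any positive solution, open sets $\omega\Subset\omega'\Subset\Omega$, compact set $K$ and small $t$,
\begin{equation}\label{capest}
\int_\omega u(\cdot,t)\le Q'\,\B_1(\omega'\setminus K)+C_0\,t^{N/2-a}\capa_a(t^{-1/2}K)+Ce^{-c/t},
\end{equation}
where $C_0=C_0(N,p,q)$. The same holds for $v$, with $\B_2$ and $b$.

(ii) If $p>q$, a relatively closed set $K\subset\Omega$ is removable if and only if $\capa_a(K)=0$. In particular a point is removable if and only if $\max(a,b)\le N/2$.
\end{theorem}

The case $p<q$ is symmetric. On the diagonal $p=q$, the sum $u+v$ is a subsolution of a scalar equation and $u=v$ is allowed, so the relevant capacity is the scalar one, $C_{2/p,p'}$. Off the diagonal, the two components of the trace obey different capacities.

\begin{theorem}\label{meas}
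Assume $Q>1$ and $p>q$.

(i) For any positive solution, $\mu_1$ vanishes on the $\capa_a$-null subsets of $\mathcal R_1$, and $\mu_2$ vanishes on the $C_{2/p,p'}$-null subsets of $\mathcal R_1\cap\mathcal R_2$.

(ii) Conversely, let $\mu,\nu$ be finite nonnegative measures on $\R^N$ vanishing on the null sets of $\capa_a$ and $C_{2/p,p'}$ respectively, and let $\varepsilon>0$. There exist compact sets $E,F$ with $\mu(\R^N\setminus E)+\nu(\R^N\setminus F)<\varepsilon$, nonnegative $f,g\in L^1_{loc}(\R^N)$, and a positive solution in some strip $\R^N\times(0,T)$ with initial trace $(\mu|_E+f,\ \nu|_F+g)$.
\end{theorem}

The removability question of \cite{BGY} concerns traces that vanish outside the point. In that class the maximum of $a$ and $b$ can be replaced by their minimum, and a new exponent appears. Put $\sigma=N(p-1)/2$ and $\kappa=1-1/p$. Let $p_N$ be the root in $(1+2/N,1+4/N)$ of
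\begin{equation}\label{pN}
\int_0^1s^{-\sigma}\big((1-\kappa s)^{-N/2}-1\big)\,ds=\frac1{\sigma-1}.
\end{equation}
It exists and is unique, since on this interval the left side increases to $\infty$ and the right side decreases from $\infty$. For $p>q$, a \emph{fundamental solution} is a positive solution, in some cylinder with $0\in\Omega$, such that $\B_1(\Omega\setminus\{0\})=0$ and $\B_2=k\delta_0$ with $0<k<\infty$.

\begin{theorem}\label{zero}
(i) Assume $Q>1$. Let $K\subset\Omega$ be relatively closed and null for at least one of $\capa_a$, $\capa_b$. If $\B_1+\B_2$ vanishes on $\Omega\setminus K$, then $u,v\in C^{2,1}(\Omega\times[0,T))$ and $u=v=0$ at $t=0$. For $K=\{0\}$ this applies as soon as $\min(a,b)\le N/2$.

(ii) Assume $1<q<p$ and $p>1+2/N$. A fundamental solution exists if $b>N/2$ and $p<p_N$. There is none if $b\le N/2$ or $p>p_N$.
\end{theorem}

So the condition $\min(a,b)\le N/2$ is sharp when $1<q<p$ and $1+2/N<p<p_N$. Note that for any $p<1+4/N$ we have $b>N/2$ when $q$ is close to $1$.

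Theorem \ref{comp} is proved by averaging the heat flow of $u$ over earlier times, which merges the two equations into one inequality. The term $t^pu^{pq}$ is familiar from the system with source terms \cite{EH,FI}, and equations like (\ref{sca}) were studied in \cite{MV2}. The order of $\capa_a$ can exceed $2$, and then the usual cut-off test functions do not apply. Instead we view (\ref{sca}) as a linear equation with a potential of size $1/t$ and extract a measure of finite energy. This idea comes from Marcus \cite{M} in the elliptic case; here it is carried out through the adjoint equation. Section \ref{exi} uses bounded potentials of Wolff type, in the spirit of \cite{KV}.

\section{Some existence results}\label{exi}

All measures are nonnegative. We write $L=\partial_t-\Delta$, $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, $H_t\lambda=\Gamma_t*\lambda$, and $G[F](t)=\int_0^tH_{t-s}F(s)\,ds$. For $\alpha>0$ and $m>1$ let
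\[
\mathcal E(\lambda)=\int_0^1t^{\alpha m/2-1}\|H_t\lambda\|_m^m\,dt .
\]
By Wolff's inequality, this energy is comparable to the $m$-th power of the $L^m$ norm of the Bessel potential of order $\alpha$ of $\lambda$ \cite[Chapter 4]{AH}. We use two known facts.

(F1) For compact $K$, the number $C_{\alpha,m'}(K)^{m-1}$ is comparable to the supremum of $\lambda(K)^m/\mathcal E(\lambda)$ over nonzero finite measures carried by $K$ \cite[Chapter 2]{AH}.

(F2) A finite measure vanishing on the $C_{\alpha,m'}$-null sets is the increasing limit of measures of finite energy \cite{FP,BNV}.

From the form of $\Gamma$,
\begin{equation}\label{har}
H_s\lambda(x)\le(s'/s)^{N/2}e^{|x-y|^2/4(s'-s)}H_{s'}\lambda(y),\qquad0<s<s'.
\end{equation}
Put $t_j=2^{-j}$ for $j\in\mathbb Z$.

\begin{lemma}\label{ego}
Let $\gamma,r>0$, $m=r+1$ and $\alpha=2\gamma r/m$. Let $\lambda$ be a finite measure vanishing on the $C_{\alpha,m'}$-null sets. For each $\varepsilon>0$ there is a compact set $E$ with $\lambda(\R^N\setminus E)<\varepsilon$ and
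\[
\lim_{n\to\infty}\ \sup_x\sum_{j\ge n}\big(t_j^\gamma H_{t_j}(\lambda|_E)(x)\big)^r=0 .
\]
\end{lemma}

\begin{proof}
By (F2), $\lambda$ is the increasing limit of measures $f_n\lambda$ of finite energy. Restricting $\lambda$ to $\{f_n\ge1/2\}$ with $n$ large, we may assume $\mathcal E(\lambda)<\infty$. By (\ref{har}), $H_t\lambda(y)\le CH_{2t}\lambda(x)$ for $|x-y|^2\le t$. Averaging in $x$ gives $\int(H_t\lambda)^rd\lambda\le C\|H_{2t}\lambda\|_m^m$. Hence $\sum_{j\ge0}(t_j^\gamma H_{t_j}\lambda)^r$ is $\lambda$-integrable. By Egorov's theorem it converges uniformly on a compact set $E$ of almost full measure. Finally, if $x'$ is a point of $E$ nearest to $x$, then $|x'-y|\le2|x-y|$ for $y\in E$, so $H_t(\lambda|_E)(x)\le2^NH_{4t}\lambda(x')$.
\end{proof}

In the rest of this section $p>q$ and $Q>1$. Then $p>1$ and $a>b>1/(p-1)$. Define the quasi-norms
\[
[\lambda]=\sup_x\Big(\sum_{j\ge0}(t_j^aH_{t_j}\lambda(x))^{Q-1}\Big)^{\frac1{Q-1}},\qquad
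[\lambda]_*=\sup_x\Big(\sum_{j\ge0}t_j(H_{t_j}\lambda(x))^{p-1}\Big)^{\frac1{p-1}}.
\]
We have $[\lambda]\le C[\lambda]_*$. Since $\sup_xH_t\lambda$ is nonincreasing in $t$, starting the sums at a fixed negative index changes these quantities by bounded factors.

\begin{proposition}\label{small}
There is $\varepsilon_0>0$ such that, if $[\mu]+[\nu]_*\le\varepsilon_0$, then (\ref{sys}) has a positive solution in $\R^N\times(0,1/2)$ with initial trace $(\mu+f,\nu+g)$, for some nonnegative $f,g\in L^1_{loc}$.
\end{proposition}

\begin{proof}
Adding a small constant, we may assume $\mu\neq0$. Fix an integer $k$ with $2^k\ge1+2\max(p,Q)$. For $0\le r\le\max(p,Q)$, inequality (\ref{har}) with $s'=2^ks$ gives
\begin{align}
(H_s\lambda)^r\,H_s\lambda'&\le CH_{2s}\big[(H_{2^ks}\lambda)^r\lambda'\big],\label{h1}\\
H_t[(H_s\lambda)^r]&\le C(H_{2^ks}\lambda)^r\qquad(t\le s).\label{h2}
\end{align}
Write $h_j=H_{t_j}\lambda$, $m_j=t_j^ah_j$ and $A_r\lambda=\sum_{j\ge0}t_jh_j^r$.

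\medskip\noindent\textbf{Step 1.} \emph{Let $\varphi_j\ge0$ be functions, indexed by $j\ge-k-2$, with $\sum_j\varphi_j\le\delta$. Then $f=\sum_jH_{t_j}[\varphi_j\lambda]$ satisfies $[f]\le C\delta[\lambda]$.}

In $H_{t_i}f=\sum_jH_{t_i+t_j}[\varphi_j\lambda]$, the terms $j\ge i$ add up to at most $C\delta h_{i-1}$, and each term $j<i$ is at most $C\delta h_{j-1}$. Thus
\[
t_i^aH_{t_i}f\le C\delta\sum_{j\le i}2^{-a(i-j)}m_{j-1}.
\]
Convolution with a geometric sequence is bounded on every $\ell^r$, $r>0$, and the claim follows.

\medskip\noindent\textbf{Step 2.} \emph{We have $[A_p\nu]\le C[\nu]_*^p$ and $[A_pA_q\lambda]\le C[\lambda]^Q$.}

By (\ref{h1}), $t_j(H_{t_j}\nu)^p\le CH_{t_{j-1}}[t_j(H_{t_{j-k}}\nu)^{p-1}\nu]$, so the first bound follows from Step 1.

For the second, consider $H_{t_i}A_q\lambda=\sum_jt_jH_{t_i}[h_j^q]$. By (\ref{h2}), the terms $j\le i$ add up to at most $CD_i$, where
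\[
D_i=\sum_{0\le j\le i}t_jh_{j-k}^q .
\]
If $q\le1$, Jensen's inequality bounds the remaining terms by $Ct_ih_{i-k}^q\le CD_i$. If $q>1$, put $\beta=1-a(q-1)=a-b>0$. By (\ref{h1}) the remaining terms add up to at most $CE_i$, where
\[
E_i=t_i^\beta H_{t_{i-1}}[g_i\lambda],\qquad g_i=\sum_{j>i}2^{-\beta(j-i)}m_{j-k}^{q-1}.
\]
So $A_pA_q\lambda\le C\sum_it_i(D_i^p+E_i^p)$, with $E_i=0$ if $q\le1$. By the discrete Hardy inequality and (\ref{h1}),
\[
\sum_it_iD_i^p\le C\sum_jt_j^{p+1}h_{j-k}^Q\le C\sum_jH_{t_{j-k-1}}[m_{j-2k}^{Q-1}\lambda].
\]
By H\"older's inequality, (\ref{h1}) and the identity $1+p\beta=a(p-1)$,
\[
t_iE_i^p\le t_i^{1+p\beta}h_{i-1}^{p-1}H_{t_{i-1}}[g_i^p\lambda]\le CH_{t_{i-2}}[m_{i-k-1}^{p-1}g_i^p\lambda].
\]
At each point, $(g_i)$ has norm at most $C[\lambda]^{q-1}$ in $\ell^{(Q-1)/(q-1)}$. Since $(p-1)+p(q-1)=Q-1$, H\"older's inequality gives $\sum_im_{i-k-1}^{p-1}g_i^p\le C[\lambda]^{Q-1}$. Step 1 now applies to both sums. The case $i=0$ also shows that $H_1A_q\lambda\le C[\lambda]^q$.

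\medskip\noindent\textbf{Step 3.} \emph{For $r\in\{p,q\}$ and $t\le1/2$, we have $G[(H\lambda)^r](t)\le C_*H_tA_r\lambda$.}

If $t_{j+2}<s\le t_{j+1}$, then $H_s\lambda(x)\le Ch_j(y)$ for $|x-y|^2\le s$. Hence $(H_s\lambda)^r\le CH_{s/2}[h_j^r]$. Apply $H_{t-s}$, use $\Gamma_{t-s/2}\le2^{N/2}\Gamma_t$, and integrate in $s$.

\medskip\noindent\textbf{Step 4.} Let $\lambda_0=\mu$ and $\lambda_{n+1}=\mu+2C_*A_p(\nu+2C_*A_q\lambda_n)$. This sequence increases, and
\[
[\lambda_{n+1}]\le C([\mu]+[\nu]_*^p+[\lambda_n]^Q).
\]
So $[\lambda_n]$ stays bounded if $\varepsilon_0$ is small. In the limit we obtain nonzero measures
\[
u_0=\mu+2C_*A_pv_0,\qquad v_0=\nu+2C_*A_qu_0,
\]
with $H_1u_0$ and $H_1v_0$ bounded. By Step 3, the map
\[
(u,v)\mapsto(Hu_0-G[v^p],\ Hv_0-G[u^q])
\]
preserves the set $\{\frac12Hu_0\le u\le Hu_0,\ \frac12Hv_0\le v\le Hv_0\}$. Iterating from $(Hu_0,\frac12Hv_0)$, the first component decreases and the second increases. The limit is a positive solution. Finally $(u^q+v^p)\Gamma_1$ is integrable in the strip, so $G[u^q]$ and $G[v^p]$ tend to $0$ in $L^1_{loc}$ as $t\to0$.
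\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}(ii)]
The system is invariant under
\begin{equation}\label{scal}
(u,v)\mapsto\big(\ell^au(\sqrt\ell x,\ell t),\ \ell^bv(\sqrt\ell x,\ell t)\big).
\end{equation}
Apply Lemma \ref{ego} to $\mu$ with $(\gamma,r)=(a,Q-1)$, and to $\nu$ with $(\gamma,r)=(1/(p-1),p-1)$. Since $b>1/(p-1)$, the restrictions so obtained, rescaled with $\ell=2^{-n}$, satisfy the hypothesis of Proposition \ref{small} for large $n$.
\end{proof}

\section{Local a priori estimates}

The first lemma is a localization principle for subcaloric functions of polynomial growth.

\begin{lemma}\label{loc}
Let $O$ be a bounded open set and $0<s<t_0$. Let $z\ge0$ be continuous and subcaloric in $O\times[s,t_0]$, with $z\le Mt^{-A}$ and $A>0$. Then, for $x\in O$, $s<t\le t_0$ and $d=\dist(x,\partial O)$,
\[
z(x,t)\le H_{t-s}[1_Oz(s)](x)+CMt^{-A}e^{-cd^2/t},
\]
where $C,c$ depend only on $N$ and $A$.
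\end{lemma}

\begin{proof}
Replace $z$ by $(z-H_{t-s}[1_Oz(s)])_+$, extended by $0$ for $t<s$. We may assume $t\le d^2$. If a nonnegative subcaloric function is at most $M'$ in $B(y,r)\times[t',t'+\tau]$, its value at $(y,t'+\tau)$ exceeds its supremum at time $t'$ by at most $2NM'e^{-r^2/4N\tau}$. This follows from the barrier $\sum_i\cosh(\lambda(x_i-y_i))e^{\lambda^2t}$ with $\lambda=r/(2\sqrt N\tau)$. Apply this successively on the intervals $[2^{-j-1}t,2^{-j}t]$, $j\ge0$, with radii $r_j=2^{-j/4}d/7$, whose sum is less than $d$. After finitely many steps we reach times where $z=0$. Hence
\[
z(x,t)\le CM\sum_{j\ge0}(2^{-j}t)^{-A}\exp(-c\,2^{j/2}d^2/t)\le CMt^{-A}e^{-cd^2/t}.\qedhere
\]
\end{proof}

Let $D_r(x,t)=B(x,r)\times(t-r^2,t]$. For nonnegative subcaloric $z$ and any $m>0$ we have the mean value inequality (see \cite[Section 3]{BGY})
\begin{equation}\label{mv}
\sup_{D_{r/2}}z^m\le Cr^{-N-2}\iint_{D_r}z^m .
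\end{equation}

\begin{lemma}\label{key}
If $(u,v)$ is a positive solution and $D_r(x,t)\Subset\Omega\times(0,T)$, then
\[
r^{2p}u(x,t)^{pq}\le C(N,p,q)\,r^{-N-2}\iint_{D_r(x,t)}v^p .
\]
\end{lemma}

\begin{proof}
Test the second equation with a cut-off equal to $1$ in $D_{r/4}$ and vanishing near the parabolic boundary of $D_{r/2}$. This gives $\iint_{D_{r/4}}u^q\le Cr^N\sup_{D_{r/2}}v$. Then apply (\ref{mv}) to $u$ with $m=q$, and to $v$ with $m=p$.
\end{proof}

When $pq\le1$, the following bound takes the place of (\ref{KO}).

\begin{proposition}\label{poly}
Assume $pq\le1$. For any positive solution, $\omega\Subset\Omega$ and $t_0<T$, there are $M,A>0$ such that $u+v\le Mt^{-A}$ in $\omega\times(0,t_0]$.
\end{proposition}

\begin{proof}
Assume $p\le q$. Put $m=\max(q,1)$ and $Z=1+u^m+v$, so that $u^q\le Z$ and $v^{pm}\le Z$. In a cylinder $D=B(x,2\delta)\times(t-\delta^2,t+\delta^2]$ with $\delta\le1$, write $u=h-g$, where $Lg=v^p$ and $g=0$ on the parabolic boundary. Then $h$ is positive and caloric, and $0\le g\le2\delta^2\sup_Dv^p$. Apply Harnack's inequality to $h$, and argue likewise for $v$. We obtain
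\begin{equation}\label{Z}
Z(x,t)\le C_1Z(x',t+\delta^2)+C_1\delta^2\sup_DZ\qquad\text{for }|x'-x|\le\delta,
\end{equation}
with $C_1=C_1(N,p,q)$.

Let $B(x_0,R)\Subset\Omega$ with $R\le1$. Choose $n$, and then $t_*\le\min(t_0/2,R^2/4)$, such that $C_1((16/17)^{n/2}+2^nt_*)<1$. For $0<s<t_*$ set $d=\min(R-|x-x_0|,\sqrt{t-s})$. Let $S>0$ be the maximum of $d^nZ$ on $\overline B(x_0,R)\times[s,t_0]$, attained at $(x,t)$.

Suppose $t<t_*$. Take $\delta=d(x,t)/4$, and let $x'$ be the point of $\overline B(x,\delta)$ nearest to $x_0$. Then $d\ge d(x,t)/2$ in $D$, and $d(x',t+\delta^2)^2\ge\frac{17}{16}d(x,t)^2$. So (\ref{Z}) gives $S<S$, which is absurd. Hence $t\ge t_*$, and $S$ is bounded independently of $s$. Letting $s\to0$ gives $Z\le Ct^{-n/2}$ in $B(x_0,R/2)\times(0,t_0]$.
\end{proof}

\section{Initial trace}

\begin{lemma}\label{tr}
Let $z\ge0$ be continuous and subcaloric in $O\times(0,t_0]$, with a bound of the form $z\le Mt^{-A}$ on each compact subset of $O$. Then $z$ has an initial trace in the sense of Theorem \ref{trace}(i). If the trace vanishes in $B(x,d)$ and $z\le Mt^{-A}$ there, then
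\begin{equation}\label{gauss}
z(x,t)\le CMt^{-A}e^{-cd^2/t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the union of the open balls $B\Subset O$ with $\liminf_{t\to0}\int_Bz(t)<\infty$. The integral of $z(t)$ over an open set meeting $O\setminus\mathcal R$ tends to $\infty$. Take one of these balls, and a sequence $s_n\to0$ such that $1_Bz(s_n)$ converges weakly to a finite measure $\lambda$. Lemma \ref{loc} gives
\[
z(x,t)\le H_t\lambda(x)+CMt^{-A}e^{-c\dist(x,\partial B)^2/t}\qquad\text{in }B .
\]
Thus $z(t)$ is bounded in $L^1_{loc}(B)$, and every cluster point $\lambda'$ as $t\to0$ satisfies $\lambda'\le\lambda$ in $B$. The same argument, in smaller balls and along a sequence leading to $\lambda'$, gives $\lambda\le\lambda'$. So the limit exists. For (\ref{gauss}), take $B=B(x,d/2)$ and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Part (i) follows from Lemma \ref{tr}, (\ref{KO}) and Proposition \ref{poly}. For (ii), assume $p\le q$ and $pq\le1$, and fix $t_0<\min(1,T)$.

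\medskip\noindent\textbf{First case: $q<1+2/N$.} Let $m=\max(q,1)$. If $B(x_0,R)\Subset\Omega$, the function $\varphi=(R^2-|x-x_0|^2)_+^3$ satisfies $\Delta\varphi\ge-C\varphi$. As in \cite[Section 4]{BGY}, it follows that
\[
\int u(t)\varphi\le C+C\int_t^{t_0}\!\!\int v^p\varphi,\qquad
\int v(t)\varphi\le C+C\int_t^{t_0}\!\!\int u^q\varphi .
\]
Suppose that $\int_\omega u(t)=O(t^{-\gamma})$ for all $\omega\Subset\Omega$; this holds for some $\gamma\ge0$ by Proposition \ref{poly}. By (\ref{mv}), $u=O(t^{-\gamma-N/2})$ locally, so $\int_\omega u^q=O(t^{-m\gamma-N(m-1)/2})$. Since $N(m-1)/2<1$, we get $\int_\omega v(t)=O(t^{-m\gamma})$. As $p\le1$ and $pm\le1$, this gives $\int_\omega v^p=O(t^{-\gamma})$. Thus $\gamma$ can be replaced by $(\gamma-1/2)_+$. After finitely many steps $\gamma=0$, and both components are bounded in $L^1_{loc}$.

\medskip\noindent\textbf{Second case: $q\ge1+2/N$.} Put $\varrho=(t+|x|^2)^{1/2}$ and $\gamma=(N+2)/q\le N$. Let $h=H[|x|^{-\gamma}]$ if $\gamma<N$, and $h=\Gamma$ if $\gamma=N$. Let $h_1=H[|x|^{-Np}]$, which is comparable to $\varrho^{-Np}$. Since $Np<\gamma$, we can fix $C_1$ such that $h^q\le C_1\varrho^{-N-2}$ everywhere and $(h+h_1)^q\le C_1\varrho^{-N-2}$ where $\varrho\le2$.

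For $F$ with $h^q\le F\le C_1\varrho^{-N-2}$ in $\R^N\times(0,\infty)$, set
\[
v_F(t)=\Lambda\Gamma_t+\int_t^\infty H_tF(s)\,ds+\int_0^t(H_t-H_{t-s})F(s)\,ds .
\]
Since $h^q\ge cs^{-N/2-1}$ for $|y|^2\le s$, the first integral is comparable to $\varrho^{-N}$. The second is $O(t\varrho^{-N-2})$. This is clear for the part $s>t/2$. For $s<t/2$, use $|\Gamma_t-\Gamma_{t-s}|\le C(s/t)\Gamma_{2t}$ and note that $\int_0^{t/2}(s/t)F(y,s)\,ds$ has bounded mass and is at most $Ct|y|^{-N-2}$. Therefore, for a large constant $\Lambda$ independent of $F$,
\[
c\varrho^{-N}\le v_F\le C\varrho^{-N},\qquad G[v_F^p]\le C_2t\,h_1 .
\]
Approximating $F$ by $F1_{\{s>\varepsilon\}}$ shows that $Lv_F=-F$.

Let $D=B(0,1)\times(0,T)$ with $T=\min(1,1/C_2)$. For $u\in C(D)$ with $h\le u\le h+h_1$, put $F=u^q$ in $D$ and $F=h^q$ elsewhere. The map $u\mapsto h+h_1-G[v_F^p]$ preserves this convex set. For locally uniform convergence it is continuous by dominated convergence, and compact by interior regularity. The Schauder--Tychonoff theorem gives a positive solution with $v\ge c\varrho^{-N}$. Hence $0\in\mathcal S_2$.
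\end{proof}

\section{Comparison with a scalar equation}

\begin{proof}[Proof of Theorem \ref{comp}]
Choose open sets $\omega\Subset\omega_1\Subset\omega_2\Subset\omega_3\Subset\omega'$, and $\chi\in C_c^\infty(\omega')$ with $0\le\chi\le1$ and $\chi=1$ in $\omega_3$. Take $t_0<\min(1,T)$ with $\sqrt{t_0}<\dist(\omega_2,\partial\omega_3)$. Below $t\le t_0$, and $\epsilon(t)$ denotes functions of the form $Ce^{-c/t}$.

\medskip\noindent\textbf{Step 1: an average of $u$.} Let $z=\chi u$. Let $\psi(\theta)=(a+1)2^{a+1}\theta^a$, which has integral $1$ on $(0,1/2)$. Define
\[
w(t)=\int_0^{1/2}\psi(\theta)H_{(1-\theta)t}[z(\theta t)]\,d\theta,\qquad
I(t)=\int_0^{1/2}\theta\psi(\theta)H_{(1-\theta)t}[\chi v^p(\theta t)]\,d\theta .
\]
By (\ref{KO}), $z\le Ct^{-a}$ and $\chi v^p\le Ct^{-a-1}$. So $w\le Ct^{-a}$, and we may differentiate under the integral sign. We have
\[
L\big(H_{(1-\theta)t}[z(\theta t)]\big)=\theta H_{(1-\theta)t}[(Lz)(\theta t)],\qquad
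Lz=-\chi v^p-2\operatorname{div}(u\nabla\chi)+u\Delta\chi .
\]
The last two terms of $Lz$ vanish in $\omega_3$, so their contribution to $Lw$ in $\omega_1$ is exponentially small. Lemma \ref{loc} gives $u(t)\le H_{t-s}z(s)+\epsilon(t)$ in $\omega_1$, uniformly in $s<t$. Let $w_2$ be defined like $w$, with $1_{\omega_2}u$ in place of $z$. Then, in $\omega_1$,
\begin{equation}\label{err}
u\le w+\epsilon,\qquad Lw\le-I+\epsilon,\qquad w\le w_2+\epsilon .
\end{equation}

\medskip\noindent\textbf{Step 2: $I\ge c_0t^pw_2^Q$.} Fix $(x,t)$. For $0<s<t/2$ put
\[
W(y,s)=t^{-1}\psi(s/t)\Gamma_{t-s}(x-y),\qquad r(y,s)=\frac{\sqrt s}{2(1+|x-y|/\sqrt t)} .
\]
Since $r\le\sqrt s/2$ and $r|x-y|\le t$, the quantities $s$, $r$ and $W$ vary in $D_{r(y,s)}(y,s)$ only by factors depending on $N$ and $a$. In particular, the points $(y,s)$ whose cylinder contains a given $(y',s')$ form a set of measure at most $Cr(y',s')^{N+2}$. For $y\in\omega_2$ the cylinder lies in $\omega_3\times(0,t/2)$. Lemma \ref{key} and Fubini's theorem give
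\[
\int_0^{t/2}\!\!\int_{\omega_2}\frac st\,W r^{2p}u^Q\le C\int_0^{t/2}\!\!\int_{\omega_3}\frac st\,Wv^p\le CI(x,t).
\]
With $\theta=s/t$ we have
\[
(\theta r^{2p})^{-1/(Q-1)}=Ct^{-p/(Q-1)}\theta^{-a}(1+|x-y|/\sqrt t)^{2p/(Q-1)},
\]
and the integral of this function against $W$ is at most $Ct^{-p/(Q-1)}$. By H\"older's inequality,
\[
w_2(x,t)^Q=\Big(\int_0^{t/2}\!\!\int_{\omega_2}Wu\Big)^Q\le Ct^{-p}I(x,t),\qquad C=C(N,p,q).
\]

\medskip\noindent\textbf{Step 3: construction of $U$.} Fix one increasing function $\epsilon$ for which (\ref{err}) holds, and put $\tilde w=w-\epsilon-\int_0^t\epsilon$. Then
\[
L\tilde w+c_0t^p\tilde w_+^Q\le0\qquad\text{in }\omega_1\times(0,t_0].
\]
Let $U_s$ be the bounded solution of $LU_s+c_0t^pU_s^Q=0$ in $\R^N\times(s,\infty)$ with $U_s(s)=w(s)$. As $\Lambda t^{-a}$ is a supersolution for large $\Lambda$, we have $U_s\le\Lambda t^{-a}$ uniformly in $s$. The function $(\tilde w-U_s)_+$ is subcaloric in $\omega_1\times[s,t_0]$, vanishes at $t=s$, and is at most $Ct^{-a}$. By Lemma \ref{loc} and (\ref{err}), $u\le U_s+Ce^{-c/t}$ in $\omega$, with constants independent of $s$.

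Along a sequence $s\to0$, the functions $U_s$ converge locally uniformly to a solution $U$, and $u\le U+Ce^{-c/t}$ in $\omega$. Compare $U$ with the solutions $(c_0(t^{p+1}-\tau^{p+1})/a)^{-1/(Q-1)}$, $t>\tau$, and let $\tau\to0$. This gives the bound in (\ref{sca}).

\medskip\noindent\textbf{Step 4: the trace of $U$.} Let $O=\R^N\setminus(\mathcal S_1\cap\supp\chi)$. As $s\to0$, $z(s)$ converges vaguely in $O$ to $\lambda=\chi\mu_1$. So does $w(s)$, because for $\varphi\in C_c(O)$ the function $H_\tau\varphi$ tends to $\varphi$ uniformly and is exponentially small away from $\supp\varphi$. For $O_1\Subset O_2\Subset O$, Lemma \ref{loc} applied to $U_s$ gives in the limit
\[
U(t)\le H_t(\lambda|_{\overline O_2})+\epsilon(t)\qquad\text{in }O_1 .
\]
Hence the trace of $U$, which exists by Lemma \ref{tr}, is at most $\chi\mu_1$ in $O$. In $\omega$ the reverse inequality follows from $u\le U+Ce^{-c/t}$.
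\end{proof}

The mass of $U$ at any positive time is accounted for by a measure of finite energy lying below the trace.

\begin{proposition}\label{ener}
Let $U\ge0$ satisfy (\ref{sca}) and have a compactly supported initial trace $\B$. For each $\tau>0$ there is a finite measure $\nu\le\B$ with
\[
\nu(\R^N)=\int U(\cdot,\tau),\qquad\int_0^\tau t^p\|H_t\nu\|_Q^Q\,dt\le C(N,p,q)\,\nu(\R^N).
\]
\end{proposition}

\begin{proof}
By (\ref{gauss}), $U\le Ct^{-a}\exp(-c\dist(x,\supp\B)^2/t)$. This justifies the integrations by parts below, and shows that no mass escapes to infinity as $t\to0$.

Put $V=c_0t^pU^{Q-1}\le a/t$. Interior estimates give $|\nabla U|\le Ct^{-a-1/2}$. Hence, with $\gamma=\min(1,Q-1)$,
\[
|V(x,t)-V(y,t)|\le Ct^{-1}(|x-y|/\sqrt t)^\gamma .
\]
Let $\zeta$ be the bounded solution of
\[
\zeta_t+\Delta\zeta=V\zeta\quad\text{for }0<t<\tau,\qquad\zeta(\tau)=1 .
\]
Then $0<\zeta\le1$. For $t>\tau$ we set $\zeta=1$ and replace $V$ by $0$.

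\medskip\noindent\textbf{Step 1: $|\nabla\zeta|\le C\zeta/\sqrt t$.} Comparing $\zeta$ with its translates gives
\[
\zeta(y,t)\le\zeta(x,t)\exp\Big(C\int_t^\infty\Big(\frac{|x-y|}{\sqrt s}\Big)^\gamma\frac{ds}s\Big)\le Ce^{C|x-y|/\sqrt t}\zeta(x,t).
\]
For $t\le s\le2t$ it follows that $\zeta(t)\ge2^{-a}H_{s-t}\zeta(s)\ge c\,\zeta(s)$. Therefore $\zeta(y,s)\le Ce^{C|x-y|/\sqrt t}\zeta(x,t)$ for such $s$. The claim follows by differentiating in $x$ the formula
\[
\zeta(t)=H_t\zeta(2t)-\int_t^{2t}H_{s-t}[V\zeta(s)]\,ds .
\]

\medskip\noindent\textbf{Step 2: the measure $\nu$.} Let $\rho=U\zeta$. For smooth $\varphi$, bounded with its derivatives,
\begin{equation}\label{rho}
\frac d{dt}\int\rho\varphi=\int\rho\,\big(\Delta\varphi+2\nabla\log\zeta\cdot\nabla\varphi\big).
\end{equation}
So $\int\rho(t)=\int U(\tau)$ for all $t\le\tau$, and the right side of (\ref{rho}) is $O(t^{-1/2})$. Thus $\rho(t)$ converges weakly, as $t\to0$, to a measure $\nu$ of the same mass. Since $\rho\le U$, we have $\nu\le\B$.

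Let $\varphi_r(x)=r^{-N}\exp(-\sqrt{1+|x|^2/r^2})$ with $r^2\le\tau$. By (\ref{rho}) and Step 1,
\[
\frac d{dt}\,\varphi_r*\rho(t)\ge-C\Big(\frac1{r^2}+\frac1{r\sqrt t}\Big)\varphi_r*\rho(t).
\]
Integrating over $(0,r^2)$ gives $\varphi_r*\nu\le C\varphi_r*\rho(r^2)$. As $\Gamma_{r^2}\le C\varphi_r$, we obtain
\[
\|H_t\nu\|_Q\le C\|\rho(t)\|_Q\qquad(0<t\le\tau).
\]

\medskip\noindent\textbf{Step 3: the energy.} By convexity, $\Delta\zeta^Q\ge Q\zeta^{Q-1}\Delta\zeta$. Hence
\[
\frac d{dt}\int U\zeta^Q\ge(Q-1)\int VU\zeta^Q=(Q-1)c_0\,t^p\|\rho(t)\|_Q^Q .
\]
Integrate over $(0,\tau)$ and use Step 2.
\end{proof}

\section{Removability results}

\begin{proof}[Proof of Theorem \ref{rem}]
(i) Take $U$ from Theorem \ref{comp}, and $\nu$ from Proposition \ref{ener} with $\tau=t$. Put $M=\nu(\R^N)$ and $P=t^{N/2-a}\capa_a(t^{-1/2}K)$. Apply (F1), with $m=Q$ and $\alpha=2(p+1)/Q$, to the image of $\nu|_K$ under $x\mapsto x/\sqrt t$. This gives
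\[
\nu(K)^Q\le CP^{Q-1}\int_0^ts^p\|H_s\nu\|_Q^Q\,ds\le CP^{Q-1}M .
\]
By Young's inequality,
\[
M\le\B_1(\omega'\setminus K)+\nu(K)\le\B_1(\omega'\setminus K)+M/Q+CP .
\]
Since $M<\infty$ and $\int_\omega u(t)\le M+Ce^{-c/t}$, we obtain (\ref{capest}).

(ii) Suppose $\capa_a(K)=0$, and let $(u,v)$ be as in the definition of removability. Null sets are invariant under dilations, so (\ref{capest}) applied to $K\cap\overline{\omega'}$ shows that $\mathcal S_1=\emptyset$. For compact $K_0\subset K$ and $K_0\subset\omega\Subset\omega'$, it also gives
\begin{equation}\label{null}
\mu_1(K_0)\le Q'\mu_1(\omega'\setminus K_0).
\end{equation}
Letting $\omega'$ shrink to $K_0$, we find $\mu_1(K_0)=0$. Hence $\B_1(K)=0$. Since $q<p$ we have $\capa_b(K)\le\capa_a(K)=0$, and in the same way $\B_2(K)=0$.

Conversely, suppose $\capa_a(K)>0$. By (F1), a compact subset of $K$ carries a nonzero measure of finite energy, and this measure vanishes on null sets. By Lemma \ref{ego} it has a nonzero restriction $\mu$ with $[\mu]<\infty$. This quantity stays finite after the scaling (\ref{scal}) with $\ell=2^n\ge2T$. So for small $\varepsilon>0$, Proposition \ref{small} gives a positive solution in $\R^N\times(0,T)$ whose trace is Radon and satisfies $\mu_1\ge\varepsilon\mu$. Thus $K$ is not removable.
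\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}(i)]
For a $\capa_a$-null compact set $K_0\subset\mathcal R_1$, inequality (\ref{null}) holds with $\omega'\Subset\mathcal R_1$, so $\mu_1(K_0)=0$.

Next take a ball $B\Subset\mathcal R_1\cap\mathcal R_2$ and $t_0<T$. Testing the equations with a cut-off shows that $u^q,v^p\in L^1(B\times(0,t_0))$. The function $v-H(\mu_2|_B)+G[1_Bu^q]$ is integrable and caloric in this cylinder, with zero initial trace. So it is smooth up to $t=0$, and $\nabla v$ is locally integrable up to $t=0$. For $\chi\in C_c^\infty(B)$ with $\chi\ge0$, the function $z=\chi v$ therefore satisfies
\[
z\in L^p,\qquad Lz+z^p\in L^1,\qquad z=0\ \text{on }\partial B,\qquad z(0)=\chi\mu_2 .
\]
By the theorem of Baras and Pierre \cite{BP}, the initial measure of such a function vanishes on the $C_{2/p,p'}$-null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}(i)]
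By symmetry we may assume $\capa_b(K)=0$. Estimate (\ref{capest}) for $v$, together with (\ref{mv}), gives $v\le Ce^{-c/t}$ locally. By Lemma \ref{key} with $r=\sqrt t/2$, the same holds for $u$. Extended by $0$ for $t\le0$, the pair $(u,v)$ is then a continuous weak solution in $\Omega\times(-T,T)$. Parabolic $L^r$ and Schauder estimates show that it is of class $C^{2,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}(ii)]
By part (i) there is no fundamental solution if $b\le N/2$. So assume $b>N/2$. As $q>1$, this forces $p<1+4/N$, and hence $1<\sigma<2$.

We have $\Gamma_s^p=c_ps^{-\sigma}\Gamma_{s/p}$ with $c_p>0$. For bounded $\phi$, even in $x$, put $F=\phi\Gamma^p$ and
\[
\mathcal T\phi(x,t)=\Gamma_t(x)\int_t^\infty\!\!\int F+\int_0^t\!\!\int\big(\Gamma_t(x)-\Gamma_{t-s}(x-y)\big)F(y,s)\,dy\,ds .
\]
With $\xi=|x|^2/4t$, a direct computation gives $\mathcal T1=c_pt^{1-\sigma}\Gamma_t\Phi(\xi)$, where
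\[
\Phi(\xi)=\frac1{\sigma-1}+\int_0^1s^{-\sigma}\Big(1-(1-\kappa s)^{-N/2}e^{-\xi\kappa s/(1-\kappa s)}\Big)ds .
\]
By (\ref{pN}), $\Phi(0)$ has the sign of $p_N-p$.

\medskip\noindent\textbf{Existence for $p<p_N$.} Let $\Psi(\xi)=1+\int_0^1s^{-\sigma}\min(1,s\xi)\,ds\le C(1+\xi)$. Since $\Phi(\xi)-\Phi(0)\ge c(\Psi(\xi)-1)$ and $\Phi(0)>0$, we have $\Phi\ge c\Psi$. We claim that
\begin{equation}\label{T}
|\mathcal T\phi|\le C\|\phi\|_\infty\,t^{1-\sigma}\Gamma_t\Psi(\xi).
\end{equation}
By scaling, take $t=1$. The inner integral in the second term of $\mathcal T\phi$ is at most $C\|\phi\|_\infty s^{-\sigma}\Gamma_1(x)$ in absolute value, because $\Gamma_{1-\kappa s}\le C\Gamma_1$. When $s(1+\xi)\le1/2$ we gain a factor $s(1+\xi)$. Indeed, as $F$ is even, $\Gamma_{1-s}(x-y)/\Gamma_1(x)$ may be replaced by its even part $e_1e_2$, where
\[
e_1=(1-s)^{-N/2}\exp\Big(-\frac{4s\xi+|y|^2}{4(1-s)}\Big),\qquad e_2=\cosh\frac{x\cdot y}{2(1-s)} .
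\]
Here $e_1\le C$, $|e_1-1|\le C(s+s\xi+|y|^2)$, $e_2\ge1$, and $\int e_2\Gamma_{s/p}\,dy=1+O(s\xi)$. So $\int|e_1e_2-1|\Gamma_{s/p}\,dy\le Cs(1+\xi)$, which proves (\ref{T}). Approximating $F$ by $F1_{\{s>\varepsilon\}}$ then shows that $L\mathcal T\phi=-F$.

Consider the continuous functions $v$ on $\R^N\times(0,T)$ that are even in $x$ and satisfy $(1-\delta)\Gamma\le v\le\Gamma$. Put $\phi=(v/\Gamma)^p$ for $t<T$, $\phi=1$ for $t\ge T$, and $u=\mathcal T\phi$. For small $\delta$, independent of $T$, inequality (\ref{T}) applied to $\phi-1$ gives
\[
0<u\le Ct^{1-\sigma}(1+\xi)\Gamma_t .
\]
Since $q>1$, it follows that $u^q\le Ct^{\eta-1}\Gamma_t$, where
\[
\eta=1+q(1-\sigma)-N(q-1)/2=(Q-1)(b-N/2)>0 .
\]
Thus $G[u^q]\le Ct^\eta\Gamma_t$, and for small $T$ the map $v\mapsto\Gamma-G[u^q]$ preserves our convex set. As in the proof of Theorem \ref{trace}, it has a fixed point. This is a fundamental solution with $k=1$.

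\medskip\noindent\textbf{Nonexistence for $p>p_N$.} Let $(u,v)$ be a fundamental solution. Let $\chi$ be a cut-off equal to $1$ near $0$, and fix $t_0<T$. By (\ref{gauss}), $u\le Ct^{-a}e^{-c|x|^2/t}$ near the origin. Moreover $u$, $v$ and their gradients are bounded on $\supp\nabla\chi\times(0,t_0]$. Since $v$ has a Radon trace, $\chi u^q$ is integrable and
\[
\chi v=k\Gamma-G[\chi u^q]+O(1).
\]
Hence $F:=-L(\chi u)=\chi v^p+O(1)$ has compact support in $x$ and satisfies $|F|\le C(\Gamma^p+1)$. Also $\|G[\chi u^q](t)\|_1\to0$ as $t\to0$, so
\begin{equation}\label{conv}
\ell^{Np/2}F(\sqrt\ell y,\ell s)\to k^p\Gamma_s(y)^p\qquad\text{locally in measure as }\ell\to0 .
\end{equation}
Next,
\[
\int\chi u(s)=\int\chi u(t_0)+\int_s^{t_0}\!\!\int F=O(s^{1-\sigma}).
\]
Splitting at $|y|^2=C's\log(1/s)$ with $C'$ large, and using $\sigma<2$, we find $\int(s+|y|^2)\chi u(s)\to0$ as $s\to0$. For fixed $t$ we have $\Gamma_{t-s}(y)=\Gamma_t(0)+O(s+|y|^2)$. So Duhamel's formula between $s$ and $t$ gives, as $s\to0$,
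\[
u(0,t)=\Gamma_t(0)\Big(\int\chi u(t_0)+\int_t^{t_0}\!\!\int F\Big)+\int_0^t\!\!\int\big(\Gamma_t(0)-\Gamma_{t-s}(y)\big)F(y,s)\,dy\,ds .
\]
A bounded, compactly supported part of $F$ contributes only $O(\Gamma_t(0))$. For the part bounded by $C\Gamma^p$, we rescale with $\ell=t$ and use (\ref{conv}) and dominated convergence. The result is
\[
\lim_{t\to0}\frac{t^{\sigma-1}u(0,t)}{\Gamma_t(0)}=k^pc_p\Phi(0).
\]
Since $u>0$, this forces $\Phi(0)\ge0$, that is, $p\le p_N$.
\end{proof}

\textbf{Open problems.}

1) Can one take $E=F=\R^N$ in Theorem \ref{meas}(ii)?

2) Is there a fundamental solution when $p=p_N$?

3) For $p>p_N$, $p>q$ and $b>N/2$, can a nonzero trace be concentrated at a single point? When $q>1$, Theorem \ref{zero} shows that this point would have to be singular for $v$.

\end{document}
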